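\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
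\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}

\title[Degree zero DT invariants in higher dimensions]{Motivic degree zero Donaldson--Thomas invariants in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrend, Bryan and Szendr\H oi found a single formula for the virtual motives of Hilbert schemes of points on smooth varieties of dimension at most three, and noticed that it remains true for up to three points in every dimension. We determine how far it extends. In any dimension, the subschemes of embedding dimension at most three form an open set which is locally a critical locus, and we compute its virtual motive for any number of points. We show that the original formula holds in every dimension for four points, and for five points once the vanishing cycles are continued by intermediate extension. This is optimal: in each dimension $d\geq4$ a congruence rules out the full formula for every invariant integral extension of the weights, and for even $d$ the failure occurs at six points. We also show that the local sheaves of vanishing cycles for $n\geq4$ points on a simply connected threefold can be glued if and only if its first Chern class vanishes.
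\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth connected quasi-projective complex variety of dimension $d$, and let $\LL$ be the class of the affine line. A \emph{virtual motive} of a scheme $H$ is a class in $\M=K_0(\mathrm{Var}_\C)[\LL^{-1/2}]$ whose Euler characteristic is that of $H$ weighted by the Behrend function $\nu_H$ of \cite{Be}. For smooth $H$ one takes $[H]_\vir=\LL^{-\dim H/2}[H]$. Using motivic vanishing cycles, Behrend, Bryan and Szendr\H oi \cite{BBS} constructed virtual motives for the Hilbert schemes of points of a threefold. They proved that
\begin{equation}\label{eq:BBS}
\sum_{n\geq0}[\Hilb^n(X)]_\vir\,T^n=\Exp\Big(T[X]_\vir\Exp\big(T[\PP^{d-2}]_\vir\big)\Big)
\end{equation}
for $d\leq3$, where $T=(-1)^dt$. They also observed that \eqref{eq:BBS} is correct modulo $t^4$ for all $d$, this being the range in which the Hilbert scheme is smooth. Both the definition and the formula were left open for $d\geq4$ and $n\geq4$ \cite[Remarks 3.5, 3.6]{BBS}.

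Their theorem has since been extended to higher rank \cite{Ri} and lifted to cohomology for $\C^3$ \cite{Da}. On Calabi--Yau threefolds there are now global motives and sheaves of vanishing cycles \cite{BBDJS,BJM,KSh,RS}. All of this takes place in dimension three. In higher dimensions, ordinary motives of Hilbert schemes have been studied in \cite{GMMR}, and numerical invariants of a different kind in \cite{CK}. To our knowledge, \eqref{eq:BBS} has not been extended beyond the range ``$d\leq3$ or $n\leq3$''.

We first extend the theorem to all $d$ and all $n$ on the open set $\Hilb^n(X)_{\leq3}$ of subschemes whose tangent spaces have dimension at most three. This set is locally a critical locus, and it acquires a virtual motive by the recipe of \cite{BBS} (Definition~\ref{def:vir}). Put $B_0(t)=1+t$ and
\[
B_d(t)=\Exp\left(\frac{t}{(1-\LL t)(1-\LL^2t)\cdots(1-\LL^{d-1}t)}\right)\qquad(d\geq1).
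\]
Theorem~\ref{thm:three} states that
\begin{equation}\label{eq:three}
\sum_{n\geq0}\LL^{\frac{nd}2}[\Hilb^n(X)_{\leq3}]_\vir\,t^n
=\Big(1+\sum_{j=0}^3\gamma_j\big(B_j(\LL^{d-j}t)-1\big)\Big)^{[X]},
\end{equation}
where
\[
\gamma_j=\LL^{4(j-d)}\prod_{0\leq i\leq3,\ i\neq j}\frac{\LL^d-\LL^i}{\LL^j-\LL^i}\ \in\Z[\LL^{\pm1}].
\]
For $d\leq3$ this is \eqref{eq:BBS}. For arbitrary $d$ it implies \eqref{eq:BBS} modulo $t^5$.

For five points, one algebra of embedding dimension four appears. Let $\tS_n$ parametrize subschemes of length $n$ together with a three-dimensional subspace of the socle at one of their points. For $n\leq5$ we put
\begin{equation}\label{eq:five}
[\Hilb^n(X)]_\vir=\LL^{-\frac{nd}2}\Big([\Hilb^n(X)]+(\LL^2-\LL^5)[\tS_n]\Big).
\end{equation}
This is the canonical continuation of the vanishing cycles: its Hodge realization is obtained by taking the intermediate extension of each of their composition factors (Theorem~\ref{thm:IC}). We prove in Theorem~\ref{thm:five} that
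\begin{center}
\emph{formula \eqref{eq:BBS} holds modulo $t^6$ in every dimension.}
\end{center}

One would like to have \eqref{eq:BBS} for all $n$ and $d$. Its Euler characteristic specialization is MacMahon's guess for the number of $d$-dimensional partitions, which is known to be wrong \cite{ABMM}. That alone does not decide the question, because a virtual count gives weights to the partitions, and the weights could absorb the error. We show in Theorem~\ref{thm:nogo} that they cannot:
\begin{center}
\emph{for every $d\geq4$, no invariant integral weights give \eqref{eq:BBS},\\ and for even $d$ none give its coefficient of $t^6$.}
\end{center}
The weights here are only required to agree with the Behrend function on $\Hilb^n(\C^d)_{\leq3}$. In particular, if $\chi(X)\neq0$, the right side of \eqref{eq:BBS} is a series of virtual motives of the Hilbert schemes if and only if $d\leq3$.

Finally we consider the gluing problem raised in \cite[\S3.4]{BBS}. Let $n\geq4$ and $d\geq3$. By Theorem~\ref{thm:glue}, the local perverse sheaves of vanishing cycles can be glued on $\Hilb^n(X)_{\leq3}$ if $d=3$ and $c_1(X)=0$ in $H^2(X,\Z)$, and only if $d=3$ and $c_1(X)$ is torsion.

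Two points are left open. We do not decide the gluing problem when $c_1(X)$ is a non-zero torsion class. Nor do we compute the Behrend function at the one algebra of length five and embedding dimension four, so for $n=5$ and $d\geq4$ we do not claim that \eqref{eq:five} refines the Behrend-weighted Euler characteristic (Remark~\ref{rem:euler}).

\section{Punctual Hilbert schemes and vanishing cycles}

We use the power structure $A(t)^{[X]}$ and the map $\Exp$ on $\M$ as in \cite[\S1.5]{BBS}, with $\chi(\LL^{1/2})=-1$. We write $\qbin dk=[\Gr(k,d)]$, and $\Hilb^n(\C^d)_0$ for the punctual Hilbert scheme. By \cite{GLM},
\begin{equation}\label{eq:GLM}
\sum_n[\Hilb^n(X)]\,t^n=\Big(\sum_n[\Hilb^n(\C^d)_0]\,t^n\Big)^{[X]}.
\end{equation}

\subsection{The series $B_d$}

After the substitution $t\mapsto(-\LL^{1/2})^dt$, formula \eqref{eq:BBS} reads
\begin{equation}\label{eq:BBS2}
\sum_n\LL^{\frac{nd}2}[\Hilb^n(X)]_\vir\,t^n=B_d(t)^{[X]}.
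\end{equation}
We use it in this form. Let $b_{n,d}\in\Z[\LL]$ be the coefficient of $t^n$ in $B_d$. For $0\leq k\leq n-1$ put
\[
g_{n,k}(d)=\qbin dk\,\LL^{(d-k)(n-k-1)}.
\]
Then $\LL^{-(n-1)d}g_{n,k}(d)$ is a polynomial of degree $k$ in $\LL^{-d}$, with coefficients in $\Q(\LL)$ independent of $d$. Moreover $g_{n,k}(d)=0$ for $d<k$, and $g_{n,k}(k)=1$. A bar will denote duality, which sends $\LL$ to $\LL^{-1}$.

\begin{lemma}\label{lem:series}
Let $n\geq1$.
\begin{enumerate}
\item There are unique $a_{n,k}\in\Z[\LL]$ such that
\[
b_{n,d}=\sum_{k=0}^{n-1}g_{n,k}(d)\,a_{n,k}\qquad\text{for all }d\geq0.
\]
\item The coefficient of $t^n$ in $B_d(t)^{\LL^d}$ is $\LL^{nd}\,\overline{b_{n,d}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\Exp$ to series over $\Q(\LL)[u]$ by
\[
\Exp F=\exp\sum_{r\geq1}\tfrac1rF(\LL^r,u^r,t^r).
\]
For every $d\geq0$, the series $B_d(\LL^{-d}t)$ is the value at $u=\LL^{-d}$ of
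\[
\Exp\left(ut\,\Exp\Big(t\,\frac{1-\LL u}{\LL-1}\Big)\right).
\]
The coefficient of $t^n$ here has degree at most $n$ in $u$ and vanishes at $u=0$. Hence $\LL^{-(n-1)d}b_{n,d}$ is a polynomial of degree at most $n-1$ in $\LL^{-d}$. This gives unique $a_{n,k}\in\Q(\LL)$. The equations for $d=0,\dots,n-1$ are unitriangular over $\Z[\LL]$, which proves (1).

For (2), replace $\LL$ by $\LL^{-1}$ and then $t$ by $\LL^dt$ in the definition of $B_d$. This permutes the factors of the denominator and multiplies the numerator by $\LL^d$.
\end{proof}

\subsection{The stratification by embedding dimension}

Let $H^d_{n,k}$ be the locus in $\Hilb^n(\C^d)_0$ where $\dim T_0Z=k$, with its reduced structure, and let $Y_{n,k}=H^k_{n,k}$. The following description is standard; it is used systematically for ordinary motives in \cite{GMMR}.

\begin{lemma}\label{lem:strata}
Let $p\colon\C^d\to\C^k$ be a linear surjection, and let $G\subset\Gr(k,d)$ be a locally closed set of subspaces on which $p$ is injective. The map $Z\mapsto(T_0Z,p(Z))$ makes the part of $H^d_{n,k}$ lying over $G$ a vector bundle of rank $(d-k)(n-k-1)$ over $G\times Y_{n,k}$. In particular $[H^d_{n,k}]=g_{n,k}(d)[Y_{n,k}]$.
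\end{lemma}

\begin{proof}
Such a $Z$ is the graph of $d-k$ elements of the maximal ideal $\m$ of $p(Z)$. Their linear parts record $T_0Z$. What remains is an arbitrary $(d-k)$-tuple in $\m^2$, and $\dim\m^2=n-k-1$.
\end{proof}

Let $\cA_n$ be the stack of commutative algebras of rank $n$ (see \cite{Po}). Since $X$ is smooth, the map $\Hilb^n(X)\to\cA_n$ given by $Z\mapsto\cO_Z$ is smooth of relative dimension $nd$. Thus $(-1)^{nd}\nu(Z)$ depends only on the algebra $\cO_Z$. It is multiplicative under disjoint unions, because the Hilbert scheme is \'etale locally a product there. The stratification argument of \cite[\S4]{BF} therefore applies in any dimension, and gives
\begin{equation}\label{eq:BF}
\sum_n(-1)^{nd}\chi(\Hilb^n(X),\nu)\,t^n=\Big(\sum_n(-1)^{nd}\chi(\Hilb^n(\C^d)_0,\nu)\,t^n\Big)^{\chi(X)}.
\end{equation}
On the right, $\nu$ is restricted from $\Hilb^n(\C^d)$. The same holds with both sides restricted to embedding dimension at most three.

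\subsection{The three-dimensional theory}\label{sec:recall}

Let $M_n$ be the smooth variety of triples $A,B,C$ of $n\times n$ matrices with a cyclic vector, modulo $\GL_n$. It has dimension $2n^2+n$, and $\Hilb^n(\C^3)$ is the critical scheme of $f_n=\Tr[A,B]C$ on $M_n$ \cite[Prop.~2.1]{BBS}. Let $[\varphi_{f_n}]$ be the relative motivic vanishing cycle of Denef and Loeser \cite{DL}, and put
\[
\omega_n=-\LL^{n-n^2}[\varphi_{f_n}].
\]
This is $\LL^{3n/2}$ times the relative virtual motive of \cite{BBS}. Its pointwise Euler characteristic is $(-1)^n\nu$ \cite[Prop.~1.15]{BBS}, which equals $1$ at every monomial ideal \cite{BF}. We write $\int_W$ for restriction to $W$ followed by pushforward to a point.

\begin{theorem}[{\cite[Theorem 2.7 and \S3.2]{BBS}}]\label{thm:known}
For $d\leq2$ we have $[\Hilb^n(\C^d)_0]=b_{n,d}$. For $d=3$ we have $\int_{\Hilb^n(\C^3)_0}\omega_n=b_{n,3}$.
\end{theorem}

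Let $\Phi_n$ be the self-dual perverse sheaf of vanishing cycles of $f_n$. It underlies a mixed Hodge module, and its pointwise Euler characteristic is $\nu$. Near a disjoint union of subschemes of lengths $n'$ and $n''$, it is isomorphic to $\Phi_{n'}\boxtimes\Phi_{n''}$. Indeed, the direct sum of matrices identifies the critical schemes there, so the splitting lemma and the Thom--Sebastiani theorem apply (cf.~\cite[Prop.~2.6]{BBS}).

We also need the following facts about four points, due to Katz \cite{Ka} and to Dimca and Szendr\H oi \cite{DS}.

\begin{theorem}\label{thm:DS}
The subschemes of $\C^3$ with centre of mass $0$ on which $1,x,y,z$ form a basis are parametrized by the affine cone $\mathsf C\subset\C^{15}$ over $\Gr(2,6)$, and dilations of $\C^3$ act by dilations of $\mathsf C$. Up to a quadratic form in further variables, $f_4$ is there the Pfaffian on $\C^{15}$. The reduced cohomology of the Milnor fibre of the Pfaffian consists of $\Q(-3)$, $\Q(-5)$, $\Q(-8)$, in degrees $5$, $9$, $14$. The composition factors of $\Phi_4$ are the intersection complex of $\Hilb^4(\C^3)$ and two copies of the shifted constant sheaf on its singular locus.
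\end{theorem}

\section{Subschemes of embedding dimension at most three}

\subsection{Critical charts}\label{sec:charts}

Let $d\geq3$, and let $p\colon\C^d\to\C^3$ be a linear surjection. Let $U_p\subset\Hilb^n(\C^d)$ be the open set of subschemes on which $p$ is an embedding. These sets cover $\Hilb^n(\C^d)_{\leq3}$. A point of $U_p$ is the graph of $d-3$ functions on $p(Z)$, so
\[
\pi_p\colon U_p\to\Hilb^n(\C^3),\qquad Z\mapsto p(Z),
\]
is the sum of $d-3$ copies of the tautological bundle. That bundle extends to $M_n$. Hence $U_p$ is the critical scheme of the pullback of $f_n$ to a vector bundle over $M_n$, and its relative virtual motive is $\LL^{-nd/2}\pi_p^*\omega_n$.

At a smooth point of a critical locus, the vanishing cycle may still be twisted by the Hessian. We check that this does not happen at planar subschemes.

\begin{lemma}\label{lem:planar}
On the open set of subschemes of $\C^3$ which are embedded by projection to a coordinate plane, $\omega_n$ is the unit class.
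\end{lemma}

\begin{proof}
By cyclic symmetry we may take the $(x,y)$-plane. The open set is a vector bundle over $\Hilb^n(\C^2)$. It is therefore smooth, of codimension $2r$ in $M_n$ with $r=n^2-n$. The Hessian of $f_n$ is non-degenerate on its normal bundle, and we claim that it is Zariski locally hyperbolic.

A subscheme $Z$ in this set lies on a surface $z=g(x,y)$, where $g$ is a polynomial of degree less than $n$. Locally, $g$ can be chosen to depend algebraically on $Z$. Expand $g$ in a fixed basis consisting of powers of linear forms $\ell^j$, and use this expansion to define $g(A,B)$ for non-commuting matrices. Since $\Tr\big(\ell(A,B)^j[A,B]\big)=0$, the automorphism
\[
(A,B,C)\mapsto(A,B,C-g(A,B))
\]
of $M_n$ preserves $f_n$. It moves $Z$ into the plane $z=0$, so it suffices to prove the claim along $\Hilb^n(\C^2)$. There the action scaling $C$ splits the normal bundle into parts of weights $0$ and $1$. Both are isotropic, because $f_n$ has weight $1$. This proves the claim.

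Blowing up the critical locus gives an embedded resolution of $f_n$ near our open set. The formula of Denef and Loeser for this resolution shows that $[\varphi_{f_n}]$ depends only on the Hessian on the normal bundle. For a hyperbolic form of rank $2r$ it equals $-\LL^r$, so $\omega_n=1$.
\end{proof}

\subsection{The virtual motive}

For each $k\leq3$, cut $\Gr(k,d)$ into locally closed sets $G$, each with a linear surjection $p_G\colon\C^d\to\C^3$ that is injective on all subspaces in $G$. The part of $H^d_{n,k}$ over $G$ lies in $U_{p_G}$. Integrate $\pi_{p_G}^*\omega_n$ over it, and let $h_{n,d}$ be the sum of these integrals over all $G$ and all $k\leq3$. For $d\leq2$ put $h_{n,d}=[\Hilb^n(\C^d)_0]$.

\begin{proposition}\label{prop:punctual}
The class $h_{n,d}$ is independent of the choices. Explicitly,
\begin{equation}\label{eq:h}
h_{n,d}=\sum_{k\leq\min(3,n-1)}g_{n,k}(d)\,a_{n,k}.
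\end{equation}
Moreover $a_{n,k}=[Y_{n,k}]$ for $k\leq2$, and $a_{n,3}=\int_{Y_{n,3}}\omega_n$.
\end{proposition}

\begin{proof}
Put $a'_{n,k}=[Y_{n,k}]$ for $k\leq2$ and $a'_{n,3}=\int_{Y_{n,3}}\omega_n$. Lemmas~\ref{lem:strata} and~\ref{lem:planar} give \eqref{eq:h} with $a'_{n,k}$ in place of $a_{n,k}$. By Theorem~\ref{thm:known} we have $h_{n,d}=b_{n,d}$ for $d=0,1,2,3$. These equations are unitriangular, and comparison with Lemma~\ref{lem:series} gives $a'_{n,k}=a_{n,k}$.
\end{proof}

We pass from the punctual classes to $X$ by summing over configurations of points, as is done for threefolds in \cite[Def.~3.1, Prop.~3.2]{BBS}.

\begin{definition}\label{def:vir}
The classes $[\Hilb^n(X)_{\leq3}]_\vir\in\M$ are defined by
\[
\sum_{n\geq0}\LL^{\frac{nd}2}[\Hilb^n(X)_{\leq3}]_\vir\,t^n=\Big(1+\sum_{n\geq1}h_{n,d}\,t^n\Big)^{[X]}.
\]
\end{definition}

The pointwise Euler characteristic of $\pi_p^*\omega_n$ is $(-1)^{nd}\nu$. By \eqref{eq:BF}, these classes are therefore virtual motives.

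\subsection{The partition function}

\begin{theorem}\label{thm:three}
Formula \eqref{eq:three} holds for every smooth quasi-projective variety $X$, of any dimension $d$.
\end{theorem}

\begin{proof}
By \eqref{eq:h}, the expression $\LL^{-(n-1)d}h_{n,d}$ is a polynomial of degree at most three in $\LL^{-d}$. Its values for $d=0,1,2,3$ are known. Lagrange interpolation gives
\[
\LL^{-(n-1)d}h_{n,d}=\sum_{j=0}^3\LL^{-(n-1)j}\,b_{n,j}\prod_{i\neq j}\frac{\LL^{-d}-\LL^{-i}}{\LL^{-j}-\LL^{-i}}.
\]
This says that $h_{n,d}=\sum_j\gamma_j\LL^{n(d-j)}b_{n,j}$ for $n\geq1$. For $d\leq3$ we have $\gamma_j=\delta_{jd}$, and for $d\geq4$ we have
\[
\gamma_j=(-1)^{3-j}\,\LL^{4(j-d)+\binom{4-j}2}\qbin dj\qbin{d-j-1}{3-j}.
\]
So the identity holds in $\Z[\LL^{\pm1}]$. Sum over $n$ and apply Definition~\ref{def:vir}.
\end{proof}

\begin{corollary}\label{cor:four}
Formula \eqref{eq:BBS} holds modulo $t^5$ in every dimension.
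\end{corollary}

\begin{proof}
For $n\leq4$ we have $\Hilb^n(X)_{\leq3}=\Hilb^n(X)$, and $h_{n,d}=b_{n,d}$ by \eqref{eq:h} and Lemma~\ref{lem:series}.
\end{proof}

\section{The Hilbert scheme of five points}

In this section $n\leq5$ and $H=\Hilb^n(X)$. This scheme is irreducible of dimension $nd$ \cite{CEVV}.

\subsection{The singular points}

Let $Q_k=\C[x_1,\dots,x_k]/\m^2$, and let
\[
R=\C[x,y,z]/(x^3,xy,xz,y^2,yz,z^2).
\]
The local algebras of length at most five and embedding dimension at least three are $Q_3$, $Q_4$, and those with Hilbert function $(1,3,1)$. The latter are given by non-zero quadratic forms up to scale, so $Y_{5,3}=\PP^5$. Their socle has dimension $4$ minus the rank of the form. The forms of rank one give $R$, and make up a Veronese surface $\PP^2$. A planar local algebra of length at most five has socle of dimension at most two.

Let $\tS_n$ be the variety of triples $(Z,x,J)$, where $x\in Z$ and $J$ is a three-dimensional subspace of $\Soc\cO_{Z,x}$. It is proper over $H$; let $\Sigma$ be its image. Thus $\Sigma$ consists of the subschemes with algebra
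\[
Q_3\quad(n=4),\qquad\qquad Q_3\times\C,\quad R,\quad Q_4\quad(n=5).
\]

\begin{lemma}\label{lem:sing}
The scheme $H\setminus\Sigma$ is smooth. If non-empty, $\tS_n$ is smooth of dimension $nd-9$, and $\tS_n\to\Sigma$ is a small resolution.
\end{lemma}

\begin{proof}
Planar algebras give smooth points. For the first statement it remains, by openness of smoothness, to treat a form of rank two with $d=3$. The ideal is $I=(x^2,y^2,z^2,xz,yz)$. Let $\phi\colon I\to\cO_Z$ be a homomorphism. The five linear syzygies
\begin{gather*}
z\cdot x^2=x\cdot xz,\qquad z\cdot y^2=y\cdot yz,\qquad y\cdot xz=x\cdot yz,\\
x\cdot z^2=z\cdot xz,\qquad y\cdot z^2=z\cdot yz
\end{gather*}
force $\phi$ to take values in the four-dimensional maximal ideal. Their coefficients of $xy$ then impose five independent conditions. So the tangent space has dimension at most $20-5=15$, as required.

For $n=4$ we have $\tS_4=\Sigma=\Gr(3,TX)$. Let $n=5$, and let $W\subset\cO_Z$ be the ideal of $x$. Then $J$ is a hyperplane in $W$, and the multiplication is a linear map $\Sym^2(W/J)\to W$. Every such map is associative. Hence $\tS_5$ is smooth of relative dimension $5d$ over the quotient by $\GL_4$ of a rank four vector bundle on $\PP^3$. Its dimension is $5d+7-16$. The map to $\Sigma$ is bijective except over the locus $\Gr(4,TX)$ of subschemes with algebra $Q_4$. That locus has codimension $7$ in $\Sigma$, and the fibre over it is $\PP^3$.
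\end{proof}

\subsection{The partition function up to order five}

\begin{theorem}\label{thm:five}
With the classes \eqref{eq:five}, formula \eqref{eq:BBS} holds modulo $t^6$ for every smooth quasi-projective variety $X$. In particular, \eqref{eq:five} agrees with Definition~\ref{def:vir} when $n\leq4$ or $d\leq3$.
\end{theorem}

\begin{proof}
For $d\geq2$ we have $B_d=\Exp\sum_{m\geq1}\LL^{m-1}\qbin{m+d-3}{d-2}t^m$. Expanding, and listing the coefficients of $1,\LL,\LL^2,\dots$, we find
\begin{align*}
b_{4,2}&=(1,1,2,1),& b_{5,2}&=(1,1,2,2,1),\\
b_{4,3}&=(1,1,3,3,3,1,1),& b_{5,3}&=(1,1,3,4,6,4,3,1,1),\\
&& b_{5,4}&=(1,1,3,5,8,9,10,8,6,4,2,1,1).
\end{align*}
We solve the equations of Lemma~\ref{lem:series}, starting from $a_{n,0}=0$ and $a_{n,1}=1$. This gives $a_{4,2}=(1,1,1)$ and $a_{5,2}=(1,1,2,1)$, and then
\begin{align*}
a_{4,3}&=(1,0,1,0,0,-1)&&=1+(\LL^2-\LL^5),\\
a_{5,3}&=(1,1,2,2,2,0,-1,-1)&&=[\PP^5]+(\LL^2-\LL^5)[\PP^2],\\
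a_{5,4}&=(1,0,1,1,1,0,-1,-1,-1)&&=1+(\LL^2-\LL^5)[\PP^3].
\end{align*}
Together with Proposition~\ref{prop:punctual}, this shows for $n\leq5$ and all $k$ that
\[
a_{n,k}=[Y_{n,k}]+(\LL^2-\LL^5)\big[\tS_n|_{Y_{n,k}}\big].
\]

Let $s_n$ be the class of the part of $\tS_n$ over $\Hilb^n(\C^d)_0$, and put
\[
P=\sum_n[\Hilb^n(\C^d)_0]\,t^n,\qquad E=(\LL^2-\LL^5)(s_4t^4+s_5t^5).
\]
The projections of Lemma~\ref{lem:strata} do not change the algebra. That lemma and Lemma~\ref{lem:series} therefore give $B_d\equiv P+E$ modulo $t^6$. Since $E$ is divisible by $t^4$,
\[
B_d^{[X]}\equiv P^{[X]}(1+E/P)^{[X]}\equiv P^{[X]}+[X]\,E\,\big(1+([X]-1)t\big)\pmod{t^6}.
\]
Stratifying by support gives
\[
[\tS_4]=[X]s_4,\qquad[\tS_5]=[X]s_5+[X]([X]-1)s_4.
\]
In view of \eqref{eq:GLM}, we have obtained \eqref{eq:BBS2} modulo $t^6$.
\end{proof}

\subsection{Intersection complexes}

We now identify \eqref{eq:five} without reference to the formula it satisfies. We work in the Grothendieck group of mixed Hodge modules on $H$ \cite{Sa}. A variety $f\colon Y\to H$ is realized there as $[f_!\Q_Y]$, and $\LL$ as $\Q(-1)$. We normalize intersection complexes $\IC$, and in this subsection also $\Phi_n$, to be $\Q$ in degree zero at a general point of their support.

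\begin{theorem}\label{thm:IC}
For $n\leq5$, the Hodge realization of the relative class $[H]+(\LL^2-\LL^5)[\tS_n]$ is
\[
K=[\IC_H]-(\LL^4+\LL^5)[\IC_\Sigma].
\]
The Verdier dual of $K$ is $\LL^{-nd}K$. For $X=\C^d$, the restriction of $K$ to each chart $U_p$ is the class of $\pi_p^*\Phi_n$. Thus $K$ is obtained from the vanishing cycles by intermediate extension of their composition factors.
\end{theorem}

\begin{proof}
The duality holds because $\dim\Sigma=nd-9$.

By Lemma~\ref{lem:sing}, $\tS_n$ is realized as $[\IC_\Sigma]$. So the first assertion is that
\[
[\IC_H]-[\Q_H]-(\LL^2+\LL^4)[\IC_\Sigma]
\]
vanishes. This class is supported on $\Sigma$, and its three terms are pulled back from $\cA_n$. The algebras $A=Q_3,\ Q_3\times\C,\ R,\ Q_4$ have connected automorphism groups. For $R$, the group is an extension of a parabolic subgroup of $\GL_3$ by a vector group. Hence on the locus with algebra $A$ our class is a constant $\varepsilon(A)$, which lies in the Grothendieck ring of mixed Hodge structures and is independent of $X$. The local product structure gives $\varepsilon(Q_3\times\C)=\varepsilon(Q_3)$.

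We treat $A=Q_3,R,Q_4$ in this order, taking $X=\C^d$ with $d=3,3,4$ respectively. The locus with algebra $A$ is $\C^d\times F$, where $F$ is a point, $\PP^2$, a point. Its codimension is $c=9,10,16$. By the cases already treated, our class is supported on this locus. Write $\varepsilon=\varepsilon(A)$, and let $H_0$ be the punctual Hilbert scheme. Theorem~\ref{thm:five}, its proof and Lemma~\ref{lem:series}(2) give
\begin{align*}
[H^*(H_0,K)]&=b_{n,d}+[F]\,\varepsilon,\\
[H^*_c(H,K)]&=\LL^{nd}\,\overline{b_{n,d}}+\LL^d[F]\,\varepsilon.
\end{align*}
The Hilbert--Chow morphism is proper, and dilations contract $\Sym^n\C^d$ to a point. Hence $H^*(H,K)=H^*(H_0,K)$. By duality, the second line above is $\LL^{nd}$ times the dual of the first. Since $[F]$ is not a zero divisor, we obtain
\[
\varepsilon=\LL^c\,\overline\varepsilon.
\]
The stalk of $\IC_H$ on our locus lies in degrees less than $c$, so by purity it has weights less than $c$. The remaining part of $\varepsilon$ is
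\[
-1-(\LL^2+\LL^4)[\Gr(3,\Soc A)],
\]
whose weights are at most $8,8,14$. Thus $\varepsilon$ has weights less than $c$, whereas $\LL^c\overline\varepsilon$ has weights greater than $c$. It follows that $\varepsilon=0$.

For the assertion about $U_p$ we may assume $d=3$. On the dense open set of Lemma~\ref{lem:planar} the Hessian is hyperbolic, so $\Phi_n$ is constant there. This settles $n\leq3$, and shows that $\IC_H$ is always a composition factor. For $n=4$, the stalk of $\Phi_4$ on $\Sigma$ has class $1+\LL^2-\LL^5$ by Theorem~\ref{thm:DS}. Its two factors supported on $\Sigma$ therefore contribute $-(\LL^4+\LL^5)[\IC_\Sigma]$.

For $n=5$, the locus with algebra $Q_3\times\C$ is dense in $\Sigma$. It is simply connected, being the space of ordered pairs of distinct points of $\C^3$. The product structure along it shows that $\Phi_5$ has two factors $\IC_\Sigma$, with the same twists as for $n=4$. Every singular point has a product of monomial algebras as its algebra, so $(-1)^n\nu=1$ everywhere. This is also the pointwise Euler characteristic of $K$. A non-zero perverse sheaf has non-zero Euler characteristic at some point, so $\Phi_5$ has no further factors.
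\end{proof}

\begin{remark}\label{rem:euler}
The Euler characteristic of \eqref{eq:five} is $(-1)^{nd}\chi(H)$. For $X=\C^d$ this is the signed number of $d$-dimensional partitions, the value anticipated in \cite[Remark 3.6]{BBS}. The constant weight $(-1)^{nd}$ agrees with the Behrend function at every point, except possibly those with algebra $Q_4$.
\end{remark}

\begin{remark}
For projective $X$ and $n=4,5$, the two theorems compute the intersection cohomology of $\Hilb^n(X)$. Its class is the coefficient of $t^n$ in $B_d^{[X]}$, plus $(\LL^4+\LL^5)[\tS_n]$. By Lemma~\ref{lem:strata},
\[
[\tS_4]=\qbin d3[X],\qquad[\tS_5]=\qbin d3[X]\big([X]-1+[\PP^{d-1}]\big).
\]
\end{remark}

\section{The range of the formula}

The Euler characteristic of $B_d(t)$, and also of $B_d(t)^{\LL^d}$, is MacMahon's series
\[
\mathsf M_d(t)=\Exp\big(t(1-t)^{1-d}\big).
\]
Suppose that a virtual motive of $\Hilb^n(\C^d)$ is the integral of a relative class, or the class of the cohomology of a constructible complex. Its Euler characteristic is then the weighted Euler characteristic of an integer-valued function. Call a constructible function $w_n\colon\Hilb^n(\C^d)\to\Z$ \emph{admissible} if it is invariant under rescaling and permuting the coordinates, and agrees with $(-1)^{nd}\nu$ on $\Hilb^n(\C^d)_{\leq3}$. The function $(-1)^{nd}\nu$ itself is admissible.

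\begin{theorem}\label{thm:nogo}
Let $d\geq4$. For any admissible functions $w_n$,
\[
\sum_n\chi(\Hilb^n(\C^d),w_n)\,t^n\neq\mathsf M_d(t).
\]
If $d$ is even, the coefficients of $t^6$ differ. If $d$ is odd, the coefficients of $t^n$ differ for some $n\leq d+4$.
\end{theorem}

\begin{proof}
By torus localization, $\chi(\Hilb^n(\C^d),w_n)$ is the sum of $w_n$ over the monomial ideals of colength $n$.

\emph{Even $d$.} For $d=0,\dots,5$, the coefficient of $t^6$ in $\mathsf M_d$ is $0$, $1$, $11$, $48$, $141$, $331$. By Lemma~\ref{lem:series} at $\LL=1$, for all $d$ it equals
\[
d+9\binom d2+18\binom d3+11\binom d4+\binom d5.
\]
There are $1$, $11$, $48$ monomial ideals of colength six in one, two, three variables. So the first three terms count the monomial ideals of embedding dimension at most three, and at these $w_6=1$ by \S\ref{sec:recall}.

In embedding dimension four, the quotient has a basis consisting of $1$, four variables and one quadratic monomial. That monomial is either a square or a product of two distinct variables. This gives two orbits of the symmetric group, of sizes $4\binom d4$ and $6\binom d4$. In embedding dimension five there is one orbit, of size $\binom d5$. Let $\alpha,\beta,\gamma\in\Z$ be the values of $w_6$ on these three orbits. Since $5\binom d5=(d-4)\binom d4$, equality of the coefficients would mean
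\[
5(4\alpha+6\beta-11)+(d-4)(\gamma-1)=0.
\]
For even $d$ the left side is odd.

\emph{Odd $d$.} Since $d\geq5$, we can write $d=mq$, where $q=p^a\geq5$ is a power of an odd prime and $p\nmid m$. Let the cyclic group $\Gamma$ of order $q$ permute the coordinates freely. As $q$ is odd, $\Gamma$ also acts freely on the quadratic monomials. A proper $\Gamma$-invariant monomial ideal therefore has colength $1$, or $q+1$, or at least $2q+1$. All non-trivial orbits have size divisible by $p$, so
\begin{equation}\label{eq:cong}
\chi(\Hilb^n(\C^d),w_n)\equiv0\pmod p\qquad\text{for }q+1<n\leq2q.
\end{equation}

We compare this with $\mathsf M_d$ modulo $p$. Let $O_j(t)$ count, by degree, the $\Gamma$-orbits of size $p^j$ on the set of all monomials. Then $(1-t)^{-d}=\sum_{j=0}^ap^jO_j(t)$. The monomials fixed by the subgroup of index $p^j$ are generated by the $mp^j$ products of variables along its orbits. These products have degree $q/p^j$ and form $m$ orbits of size $p^j$. Hence
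\[
O_j(t^{p^j})=\delta_{j0}+m\,t^q+O(t^{2q}).
\]
For $F\in t\Z[[t]]$ we have
\[
\Exp(p^jF(t))=(\Exp F(t))^{p^j}\equiv\Exp F(t^{p^j})\pmod p.
\]
We apply this to $F=t(1-t)O_j(t)$ and use $\Exp(t-t^2)=1+t$. The result is
\[
\mathsf M_d(t)\equiv(1+t)\Big(1+m\,t^q\sum_{j=0}^a\big(t^{p^j}-t^{2p^j}\big)\Big)\pmod{p,\ t^{2q+1}}.
\]
If $p\geq5$, the coefficient of $t^{q+3}$ is $-m$. If $p=3$, then $q\geq9$ and the coefficient of $t^{q+4}$ is $m$. In both cases the exponent lies in the range of \eqref{eq:cong} and the coefficient is non-zero modulo $p$.
\end{proof}

\begin{corollary}
Suppose that $\chi(X)\neq0$. The schemes $\Hilb^n(X)$ admit virtual motives satisfying \eqref{eq:BBS} if and only if $d\leq3$.
\end{corollary}

\begin{proof}
For $d\leq3$ this is the theorem of \cite{BBS}. Conversely, take Euler characteristics in \eqref{eq:BBS2} and use \eqref{eq:BF}. The group $1+t\Z[[t]]$ is torsion-free, so the functions $w_n=(-1)^{nd}\nu$ have generating series $\mathsf M_d$. Theorem~\ref{thm:nogo} then gives $d\leq3$.
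\end{proof}

\begin{remark}
For odd $d$ the proof uses only the invariance of $w_n$, and it allows values in the local ring $\Z_{(p)}$. Taking $d$ to be a large prime, we see that inverting finitely many integers would not make \eqref{eq:BBS} true in all dimensions.
\end{remark}

\section{Gluing the vanishing cycles}

Let $d\geq3$. The maps $\pi_p$ of \S\ref{sec:charts} make sense for any holomorphic submersion $p$ from an analytic open subset of $X$ to $\C^3$. By a \emph{Donaldson--Thomas sheaf} on $\Hilb^n(X)_{\leq3}$ we mean a rational perverse sheaf which, near each point, is isomorphic to $\pi_p^*\Phi_n[n(d-3)]$ for some such $p$. On Calabi--Yau threefolds, sheaves of this kind come from d-critical structures \cite{BBDJS,KSh,RS}.

\begin{theorem}\label{thm:glue}
Let $n\geq4$ and $d\geq3$.
\begin{enumerate}
\item If $\Hilb^n(X)_{\leq3}$ carries a Donaldson--Thomas sheaf, then $d=3$ and $c_1(X)=0$ in $H^2(X,\Q)$.
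\item If $d=3$ and $c_1(X)=0$ in $H^2(X,\Z)$, then $\Hilb^n(X)$ carries a Donaldson--Thomas sheaf.
\end{enumerate}
\end{theorem}

For example, there is no such sheaf on $\Hilb^4(\PP^3)$. The construction for four points on a simply connected threefold sketched in \cite[\S3.4]{BBS} thus requires $c_1(X)=0$.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:glue}(1)]
Fix a set $F$ of $n-4$ distinct points, and pull back along $Z\mapsto Z\sqcup F$. Up to shift, this gives a Donaldson--Thomas sheaf on $\Hilb^4(X\setminus F)$. Removing $F$ does not change $H^2$, so we may assume $n=4$.

Let $i\colon\Sigma=\Gr(3,TX)\to\Hilb^4(X)$ be the singular locus, and $j$ the inclusion of its complement. A rank four algebra is the direct sum of the scalars and the elements of trace zero. By Theorem~\ref{thm:DS}, it follows that $\cA_4=[\mathsf C/\GL_3]$. The preimage of the vertex is $\Sigma$, and the map $\Sigma\to B\GL_3$ classifies the dual of the tautological bundle $E$. By smooth base change, $i^*Rj_*\Q$ is pulled back from the complex on $B\GL_3$ defined by the cohomology of $\Lambda=\mathsf C\setminus\{0\}$.

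The even Betti numbers of $\Gr(2,6)$ are $1,1,2,2,3,2,2,1,1$. By the Gysin sequence and hard Lefschetz, $H^*(\Lambda)$ has a basis $z_k$ with $z_k$ in degree $k=0,4,8,9,13,17$. For any complex $N$ on $\Sigma$, the truncation $\tau_{[8,9]}N$ defines a morphism
\[
\kappa(N)\colon\cH^9N\to\cH^8N[2],
\]
which is natural in $N$. Since $\GL_3$ is connected and $H^2(B\GL_3,\Q)=\Q\,c_1$, we have
\[
\kappa(i^*Rj_*\Q)=\lambda\,c_1(E)\in H^2(\Sigma,\Q)
\]
for a universal $\lambda\in\Q$.

We claim that $\lambda\neq0$. Restrict to the scalars $\C^*\subset\GL_3$, and consider the spectral sequence
\[
\Q[u]\otimes H^*(\Lambda)\ \Longrightarrow\ H^*_{\C^*}(\Lambda)=H^*(\Gr(2,6)).
\]
Here $u$ is the hyperplane class up to sign, and $d_2z_9$ is a non-zero multiple of $\lambda uz_8$. The class $z_9$ cannot survive, so it kills one of $uz_8$, $u^3z_4$, $u^5z_0$. By hard Lefschetz, $u^3H^4(\Gr(2,6))$ is two-dimensional, so the last two classes survive. Hence $d_2z_9\neq0$, which proves the claim.

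Now let $P$ be a Donaldson--Thomas sheaf, shifted so that $j^*P$ is a rank one local system in degree zero. As $\Lambda$ is simply connected, this local system extends across $\Sigma$. Tensoring by its inverse, we may assume $j^*P=\Q$. By Theorem~\ref{thm:DS}, the cohomology sheaves of $i^*P$ have rank one and lie in degrees $0,4,9$. Since $P$ is locally self-dual up to shift and $\Sigma$ has codimension nine, those of $i^!P$ lie in degrees $9,14,18$. The triangle
\[
i^!P\to i^*P\to i^*Rj_*\Q
\]
then shows that $\cH^9(i^*P)\to\cH^9(i^*Rj_*\Q)$ is an isomorphism. On the other hand $\cH^8(i^*P)=0$. Naturality of $\kappa$ gives $\lambda c_1(E)=0$.

If $d\geq4$, the class $c_1(E)$ is non-zero on each fibre $\Gr(3,d)$. So $d=3$, and then $\Sigma=X$ and $E=TX$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:glue}(2)]
Choose a continuous nowhere vanishing section $\Omega$ of the canonical bundle. Let $F\subset X$ be finite. Call a holomorphic germ $p\colon(X,F)\to\C^3$ \emph{positive} if it is injective on $F$ and
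\[
\operatorname{Re}\big(p^*(dx\wedge dy\wedge dz)/\Omega\big)>0\quad\text{on }F.
\]
Such a germ embeds a neighbourhood $U$ of $F$, and after shrinking $U$ it is positive at every finite subset of $U$. It defines a perverse sheaf $\Phi_p=\pi_p^*\Phi_n$ on $\Hilb^n(U)$. These open sets cover $\Hilb^n(X)$, and we shall glue the sheaves $\Phi_p$.

First let $p_s\colon U\to\C^3$ be a holomorphic family of open embeddings, parametrized by a ball $D$. Pull back $\Phi_n$ along the smooth map
\[
\Hilb^n(U)\times D\to\Hilb^n(\C^3),\qquad(Z,s)\mapsto p_s(Z).
\]
The result is a shifted perverse sheaf. Its pointwise Euler characteristic is $\nu(Z)$, which does not depend on $s$. This function determines the characteristic cycle, whose support is the microsupport because the sheaf is perverse. So, in a local embedding of $\Hilb^n(U)$ into a manifold, the microsupport annihilates the directions of $D$. By \cite[Prop.~5.4.5]{KS}, the sheaf is pulled back from $\Hilb^n(U)$. We obtain canonical identifications among the sheaves $\Phi_{p_s}$.

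Next let $V$ be a finite-dimensional vector space of germs at $F$ which surjects onto the space of $1$-jets at $F$. The set $V^+$ of its positive members is a vector bundle over
\[
\{\text{injections }F\to\C^3\}\times\{g\in\GL_3:\operatorname{Re}\det g>0\}^F.
\]
It is therefore connected and simply connected. Any two positive germs $p,p'$ lie in some $V^+$. Transport along a path joining them gives an isomorphism $\Phi_p\cong\Phi_{p'}$ over $\Hilb^n(U')$, for a small neighbourhood $U'$ of $F$. Up to shrinking $U'$, this isomorphism is independent of the path, by simple connectivity. Enlarging $V$ shows that it is independent of $V$, and that these isomorphisms compose correctly.

For $U'$ small enough, the same path consists of positive germs at every finite subset of $U'$. So the isomorphisms attached to different finite sets agree wherever both are defined. They form a gluing datum, and perverse sheaves form a stack.
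\end{proof}

\end{document}
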